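\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[round,authoryear]{natbib}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\title{The existence spectrum of periodic complementary ternary pairs of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
Georgiou and Stylianou proved that a periodic complementary ternary pair of weight nine exists exactly when its length is divisible by one of twelve integers. We prove a divisibility criterion for every weight $k$. There is a finite set $D_k$ such that a pair of large length $n$ exists if and only if a member of $D_k$ divides $n$. The members of $D_k$ and the threshold for $n$ are at most $\exp(k^{o(1)})$, whereas the earlier determinant method gives bounds exponential in $k$. The threshold cannot be omitted, even at weight $18$. Every pair comes from a finite catalogue of families with $k^{o(1)}$ free parameters and cyclic part of order $\exp(k^{o(1)})$, and no polynomial bound on that order is possible. The proof also lowers the bound on the rank of ternary complementary array pairs from linear in $k$ to $k^{o(1)}$. At weight nine we decide existence over every finite abelian group.
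\end{abstract}

\section{Introduction}
Identify a sequence of length $n$ with an element of the group ring $\Z[C_n]$, and let $*$ invert group elements. An element is \emph{ternary} if its coefficients are $0,\pm1$. Ternary elements $A,B$ form a \emph{periodic complementary pair of weight $k$}, or briefly a \emph{pair}, if
\begin{equation}\label{eq:pair}
 AA^*+BB^*=k.
\end{equation}
Thus they have $k$ nonzero entries in total, and their periodic autocorrelations cancel at all nonzero shifts. We allow $B=0$, and use the same definition over any abelian group. A length is \emph{admissible} for $k$ if it carries a pair of weight $k$. These are the lengths $n$ at which the standard two-circulant array gives a weighing matrix $W(2n,k)$.

\citet[Theorem 1.2]{GSa} showed that the admissible lengths for weight nine are the multiples of the members of
\begin{equation}\label{eq:nine}
 D_{54}=\{5,7,8,11,12,13,17,19,23,29,41,43\}.
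\end{equation}
Their proof combines a computer enumeration with a rigidity theorem, obtained by a case analysis that is special to weight nine. For a single sequence of any fixed weight, \citet{LS2011} proved a finiteness theorem, and \citet{LS2018} showed that all examples are generated from subgroups of order at most $2^{k-1}$. For nonperiodic pairs, \citet[Theorems 3 and 14]{GSb} bound the number of free parameters linearly in $k$, and the length to be searched by $2^{k-4}+1$. The determinant method gives exponential bounds because it uses one unknown for almost every nonzero entry.

We treat all weights and show that $k^{o(1)}$ unknowns suffice. Rigidity fails in general, so the starting objects must be allowed free coordinates.

\begin{definition}\label{def:family}
A \emph{family of order $d$} is a pair in $\Z[C_d\times\Z^r]$ for some $r\ge0$. A \emph{specialisation} at length $n$ is its image under a homomorphism $C_d\times\Z^r\to C_n$ that is injective on $C_d$ and on the support of each component. Let $D_k$ consist of the orders of families of weight $k$ that are minimal under divisibility.
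\end{definition}

Every specialisation is a pair of the same weight, and its length is a multiple of $d$.

\begin{theorem}\label{thm:spectrum}
There is a function $L(k)=\exp(k^{o(1)})$ such that the following hold for every weight $k$.
\begin{enumerate}
\item Every member of $D_k$ is at most $L(k)$.
\item Every admissible length is divisible by a member of $D_k$.
\item Every $n>L(k)$ that is divisible by a member of $D_k$ is admissible.
\end{enumerate}
\end{theorem}

For example, $D_9=D_{54}$. The same function controls the description of all pairs.

\begin{theorem}\label{thm:generation}
Every periodic complementary ternary pair of weight $k$ is a specialisation of a family in $\Z[C_d\times\Z^r]$ with $d\le L(k)$ and $r\le\log_2L(k)$, whose free coordinates have absolute value at most $L(k)$.
\end{theorem}

Proposition~\ref{prop:lower} shows that the bound on $d$ cannot be made polynomial in $k$. The following corollary shows that the threshold in Theorem~\ref{thm:spectrum} is necessary.

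\begin{corollary}\label{cor:main}
\begin{enumerate}
\item If all members of $D_k$ are admissible, the admissible lengths are exactly their multiples. Otherwise the admissible lengths are not the multiples of any finite set. The second case occurs at weight $18$, and at weight $2^jk$ for all large $j$ whenever $D_k$ is nonempty.
\item If $k$ has a prime factor congruent to $3$ modulo $4$, every admissible length has a prime factor at most $L(k)$.
\item The supports of a pair of weight $k$ in $\Z[\Z^r]$ span a space of dimension at most $k^{o(1)}$.
\end{enumerate}
\end{corollary}

The last part improves the rank bound of \citet[Theorem 3]{GSb}, which is two less than the weight of a component. At weight nine we also obtain an explicit extension of the known spectrum.

\begin{theorem}\label{thm:abelian}
A finite abelian group carries a pair of weight nine if and only if it contains $C_3\times C_3$, or $C_4\times C_4$, or $C_d$ for some $d\in D_{54}$.
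\end{theorem}

The main step places the supports in a generalised arithmetic progression with $k^{o(1)}$ generators. We merge nearby support positions into blocks. If many blocks survive, a count of the representations of long sums shows that repeated differences between them come from exchanging independent summands. Ramsey's theorem then produces differences that cannot cancel.

Several ideas have precedents. Merging positions to reduce their number is used for Fourier-sparse Boolean functions by \citet{TWXZ} and \citet{MS}. \citet{AG} rewrite long sums to bound the dimension of locally correctable codes. The final step is analogous to the fact that a Boolean function of bounded degree depends on boundedly many variables \citep{NS}. The passage from difference equations to determinants follows \citet{LS2018} and \citet{GSa}. Among our proofs, only that of Theorem~\ref{thm:abelian} depends on a computer search, through~\eqref{eq:nine}.

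\section{Preliminaries and blocks of support positions}
The structural argument applies to any fixed number $m$ of integer sequences. Let $G$ be a finite abelian group, with positions written additively. An \emph{$m$-tuple of norm $k$} consists of $A_1,\ldots,A_m\in\Z[G]$ with $\sum A_iA_i^*=k$. Let $f_g\in\Z^m$ list their coefficients at $g$, and put $U=\{g:f_g\ne0\text{ or }f_{-g}\ne0\}$. Then
\begin{equation}\label{eq:paf}
 \sum_{a+b=g}f_a\cdot f_{-b}=\begin{cases}k,&g=0,\\0,&g\ne0.\end{cases}
\end{equation}
In particular $|U|\le2k$ and $\sum_g|f_g|\le k$.

For $Y\subseteq G$, write $jY$ for the $j$-fold sumset. A \emph{box of level $t$} is a set
\[
 \{c_1g_1+\cdots+c_tg_t:c_i\in\Z,\ |c_i|\le2^t\},\qquad g_1,\ldots,g_t\in G.
\]
It lies in a box of every higher level. A \emph{partition of level $t$} is a negation-invariant partition of $U$ into \emph{blocks}, together with a box $Z$ of level $t$ containing all differences within blocks.

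Suppose that some subsets of $U$ are declared \emph{active}, in a way invariant under negation. An active block is \emph{$Y$-isolated} if none of its elements differs by a member of $Y$ from an element of another active block.

\begin{lemma}\label{lem:partition}
Let $h$ be a positive integer and $0<\delta<1$. There is a partition of level at most $(h+4)(1+\delta^{-1}\log2k)$, with box $Z$, such that for every box $Y$ of level $h$ at most a proportion $2\delta$ of the active blocks fail to be $(2^hZ+Y)$-isolated.
\end{lemma}
\begin{proof}
Let $\nu(t)$ be the least number of active blocks in a partition of level $t$. Since $\nu(0)\le2k$, some multiple $t$ of $h+4$ within the stated bound satisfies $\nu(t+h+4)\ge(1-\delta)\nu(t)$. Take a partition attaining $\nu(t)$.

Join two distinct active blocks if they have a difference in $2^hZ+Y$. Choose a minimal negation-invariant set of edges covering the $u$ non-isolated blocks. After each block and edge is identified with its negative, these edges form disjoint stars and loops. Before identification their components therefore have diameter at most four. Merge each component into one block. Its differences lie in $9(2^hZ+Y)$, so the new partition has level $t+h+4$. It has at most $\nu(t)-u/2$ active blocks. Hence $u\le2\delta\nu(t)$.
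\end{proof}

For a character $\chi$ of $G$ and $s\subseteq U$, put $v_s=\sum_{g\in s}\chi(g)f_g\in\C^m$. Call $s$ \emph{$\chi$-active} if $v_s\ne0$ or $v_{-s}\ne0$. The next result takes the place of rigidity.

\begin{theorem}\label{thm:local}
Fix $m$ and $\theta>0$. There is a constant $C$ such that, for large $k$, every $m$-tuple of norm $k$ and every character $\chi$ admit a partition of level at most $k^{3\theta}$ with at most $C$ blocks that are $\chi$-active.
\end{theorem}

\section{Additive structure of repeated differences}\label{sec:additive}
In this section and the next we suppose that Theorem~\ref{thm:local} is false. Put $T=\lceil k^\theta\rceil$ and apply Lemma~\ref{lem:partition} with $h=T^2$ and $\delta=1/\log k$. The resulting level is at most $k^{3\theta}$ for large $k$. We obtain a sequence of examples in which $k\to\infty$ and the set $S$ of $\chi$-active blocks satisfies $|S|\to\infty$.

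All objects below depend on the term of this sequence, except those called constant or fixed. Limits and the symbols $O,o$ refer to one nonprincipal ultrafilter, so every bounded sequence has a limit. Probability spaces are finite. In a sum of group elements, a block stands for a chosen representative.

A set is \emph{small} if it lies in $2^hZ+Y$ for a box $Y$ of level $h=o(T^2)$. Smallness is preserved by translation, by sums and unions of boundedly many sets, and by taking $2^{o(T^2)}$-fold sumsets. We always enlarge small sets to be symmetric and to contain $Z$. For every small $Y$, Lemma~\ref{lem:partition} shows that
\begin{equation}\label{eq:isolated}
 \text{all but $o(|S|)$ blocks of $S$ are $Y$-isolated.}
\end{equation}

An event is \emph{substantial} if its probability has positive limit. On an event $\Omega$, we call
\begin{itemize}
\item a random $y\in G$ \emph{confined} if its values on $\Omega$ lie in a small set;
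\item a random $y\in G$ \emph{diffuse} if $\Pr(\Omega,\ y\in Y)\to0$ for every small $Y$;
\item a random $\phi\in S^j$ \emph{spread} if $\max_p\Pr(\Omega,\ \phi=p)=O(|S|^{-j})$.
\end{itemize}
If $\Omega$ is not mentioned, it is the event on which the variable is defined. Diffuseness is uniform over the small sets with a given parameter $h$ and their translates, because we may select the worst one in each term. In particular, a sum of independent elements is diffuse if one summand is diffuse.

\begin{lemma}\label{lem:dichotomy}
For every $y$ and $\Omega$ there is a small $Y$ such that $y$ is diffuse on $\Omega\cap\{y\notin Y\}$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the supremum of $\lim\Pr(\Omega,\ y\in Y)$ over small $Y$. Choose small sets $Y_j$, with parameters $h_j$, for which this limit exceeds $\lambda-1/j$. In the $\nu$th term use $Y_j$ for the largest $j\le\nu$ with $h_j\le T^2/j$ and $\Pr(\Omega,\ y\in Y_j)>\lambda-1/j$. Then $j\to\infty$, so the resulting set is small and attains $\lambda$. Its union with another small set cannot give a larger limit.
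\end{proof}

The next lemma is the main counting argument. It says that a representation of a sum by two blocks must depend additively on the summands.

\begin{lemma}\label{lem:two}
Let $x,y,\omega$ be independent random variables. Let a substantial event $\Omega$ and a pair $(\phi,\psi)\in S^2$, spread on $\Omega$, be determined by them. Suppose that $\phi+\psi-\alpha(x)-\beta(y)$ is confined on $\Omega$, for some $G$-valued functions $\alpha,\beta$. Then there are functions $a,b$ such that $\phi-a(x)-b(y)$ is confined on a substantial subevent of $\Omega$.
\end{lemma}
\begin{proof}
Suppose not. Let $Y$ be a small set confining $\phi+\psi-\alpha(x)-\beta(y)$. Let $P$ be the law of $(\phi,\psi)$ given $\Omega$, and let $\mu$ be uniform on $S^2$. Choose a constant $0<c<1$ with $\Pr(\Omega)\ge c$ and $cP\le\mu$. Fix a large integer $\ell$ and put
\[
 E=c^\ell\ell!/2,\qquad R=E^{c/(10\ell)}.
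\]
Note that $R\to\infty$ as $\ell\to\infty$.

\medskip\noindent\textbf{Tables.}
A \emph{table} consists of independent copies $x_i,y_j,\omega_{ij}$, for $1\le i,j\le\ell$. Write $\phi_{ij},\psi_{ij}$ for the values at $(x_i,y_j,\omega_{ij})$. A permutation $\pi$ is \emph{valid} if $\Omega$ holds in all cells $(i,\pi i)$. In that case put $F_\pi=\sum_i\phi_{i,\pi i}$.

For $\pi\ne\pi'$, the difference $F_\pi-F_{\pi'}$ is diffuse on the event that both are valid. Otherwise it is confined on a substantial subevent. Choose $i$ with $j=\pi i\ne\pi'i$, and fix all variables except $x_i,y_j,\omega_{ij}$ so that this subevent remains substantial. The nonconstant terms of the difference are $\phi_{ij}$, a function of $x_i$, and a function of $y_j$. This gives the conclusion that we supposed false.

Now reweight the distribution of tables in proportion to the number of valid permutations, and choose a valid $\pi$ uniformly. The $\ell$ pairs $(\phi_{i,\pi i},\psi_{i,\pi i})$ are then independent with law $P$. Before reweighting, the expected number of valid permutations is at least $2E$. Thus a reweighted table has at least $E$ of them with probability at least $1/2$. Reweighting multiplies probabilities by at most $c^{-\ell}$, so it preserves diffuseness.

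\medskip\noindent\textbf{Long sums.}
Let $N=2^j$ lie between $\sqrt T$ and $T/2$. Generate $N$ independent uniform pairs in $S^2$ by drawing each from $P$ with probability $c$, and otherwise from $(\mu-cP)/(1-c)$. When at least $cN/2$ are to be drawn from $P$, generate the first $\ell\lfloor cN/(2\ell)\rfloor$ of them by successive reweighted tables. Let $\Sigma,\Sigma'$ be the sums of the first and second entries of all $N$ pairs.

Call a table \emph{useful} if it has at least $E$ valid permutations and none of its differences $F_\pi-F_{\pi'}$, $\pi\ne\pi'$, lies in $2T^3Y+Y'$. Here $Y'$ consists of the combinations, with coefficients $0,\pm1$, of all values $F_\pi$ of the earlier tables. It lies in a box of level $O(T)$. Given the earlier tables, each table is therefore useful with probability at least $1/3$. By Chernoff's inequality, there are at least $cN/(10\ell)$ useful tables with probability at least $1-T^{-4}$.

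Let $W$ record all choices except the permutations selected in useful tables. Given $W$, those permutations are independent and uniform, and
\[
 \Sigma+\Sigma'\in g(W)+NY
\]
for an element $g(W)$, since $\sum_i(\alpha(x_i)+\beta(y_{\pi i}))$ does not depend on $\pi$. Different selections give values of $\Sigma$ whose difference is outside $2T^3Y$, as one sees from the last table at which they differ. With probability at least $1-T^{-4}$ there are at least $R^N$ selections.

\medskip\noindent\textbf{Covering numbers.}
Put $\varepsilon_j=8^jT^{-4}$. Let $M_j$ be the least number of translates of $8^jY$ whose union contains the sum of $2^j$ independent uniform blocks with probability at least $1-\varepsilon_j$. For $2^j\le T$ we have $1\le M_j\le(2k)^{2^j}$. Fix such a cover.

Call $W$ \emph{typical} if it has at least $R^N$ selections and at least half of them put both $\Sigma$ and $\Sigma'$ in the cover. By Markov's inequality, $W$ is typical with probability at least $1-5\varepsilon_j$. Different selections put $\Sigma$ in different translates. Each typical $W$ therefore gives at least $R^N/2$ ordered pairs of centres with sum in $g(W)+(3\cdot8^j)Y$.

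Choose a maximal collection of typical $W$ whose elements $g(W)$ have pairwise differences outside $(6\cdot8^j)Y$. They use disjoint sets of pairs of centres. The corresponding sets $g(W)+8^{j+1}Y$ cover $\Sigma+\Sigma'$ whenever the record is typical. Hence
\[
 M_{j+1}\le2M_j^2R^{-N}.
\]
Thus $2^{-j}\log M_j$ decreases by at least $\frac13\log R$ at each of at least $\frac13\log_2T$ consecutive steps. It follows that $\log R\cdot\log_2T\le9\log2k$. Since $T\ge k^\theta$, this is false for large fixed $\ell$.
\end{proof}

\begin{lemma}\label{lem:many}
Fix $u$, and let $x_1,\ldots,x_u\in G$ and $\omega$ be independent. Suppose that they determine a substantial event $\Omega$ and a pair $(\phi,\psi)\in S^2$ such that, on $\Omega$, the pair is spread and $\phi+\psi-\sum x_l$ is confined. Then $\phi-\sum a_l(x_l)$ is confined on a substantial subevent, for some functions $a_l$.
\end{lemma}
\begin{proof}
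Apply Lemma~\ref{lem:two} to each $x_l$ in turn, against the remaining variables. We obtain a substantial $\Omega'\subseteq\Omega$ on which every $\phi-a_l(x_l)-b_l((x_j)_{j\ne l})$ is confined. Write $x=(x_1,\ldots,x_u)$ and $p(x)=\Pr(\Omega'\mid x)$, and let $x^0$ be an independent copy of $x$. Consider the $2^u$ points that take each coordinate from $x$ or from $x^0$. By repeated use of the Cauchy--Schwarz inequality, the product of their $p$-values has expectation at least $\Pr(\Omega')^{2^u}$.

We can therefore fix $x^0$ so that, on a substantial subevent of $\Omega'$, all these points have $p>0$. Pass from $x^0$ to $x$ one coordinate at a time, choosing at each point an outcome in $\Omega'$. At step $l$ the value of $\phi$ changes by $a_l(x_l)-a_l(x_l^0)$, up to a small set. Summing the changes proves the lemma.
\end{proof}

\section{Independent summands and a sign obstruction}
We next decompose a random block into as many independent summands as possible. Maximality will force every repeated difference to rearrange those summands.

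Call a fixed $u\ge1$ \emph{attainable} if there are independent $a_1,\ldots,a_u\in G$, a random $\phi\in S$, and a substantial event on which every $a_l$ is diffuse, $\phi$ is spread, and $\phi-\sum a_l$ is confined. The value $1$ is attainable with $a_1=\phi$ uniform. Indeed, a small set $Y$ contains the representative of at most one $2Y$-isolated block, so $a_1$ is diffuse by~\eqref{eq:isolated} and $|S|\to\infty$.

Let $X\in G$ have a symmetric distribution. A \emph{decoding} of $X$ is a partial map $\sigma:G\to S$, commuting with negation, such that the elements $g-\sigma(g)$ lie in a small set and $\sigma(X)$ is spread. Its \emph{rate} is the limiting probability that $\sigma(X)$ is defined.

We use the following decodings. For small $Y$, put $Y_s=\{g+y:g\in s,\ y\in Y\}$. Given a constant $K$, call $s\in S$ \emph{good} if it is $2Y$-isolated and $\Pr(X\in Y_s)\le K/|S|$. The sets $Y_s$ of isolated blocks are disjoint, so at most a proportion $1/K+o(1)$ of $S$ is not good. Define $\sigma_{Y,K}(g)=s$ when $s$ is good and $g\in Y_s$. This is a decoding.

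\begin{lemma}\label{lem:q}
There is a largest attainable integer $q$. There is a symmetric diffuse $x\in G$ such that the sum $X$ of $q$ independent copies of $x$ has a decoding of positive rate.
\end{lemma}
\begin{proof}
Let $u$ be attainable on $\Omega$, with $\Pr(\Omega)\ge c$ for a constant $c>0$. Put $G_l=\{g:\Pr(\Omega\mid a_l=g)\ge c/(2u)\}$. The subevent of $\Omega$ on which every $a_l$ lies in $G_l$ has probability at least $c/2$. The law of $a_l$ conditioned on $G_l$ is diffuse. Let $x$ be the uniform mixture of these $u$ laws and their negatives, and let $X$ be the sum of $u$ copies. The law of $X$ is at least $(2u)^{-u}$ times the law of $\sum a_l$ restricted to that subevent. Take $Y$ confining $\phi-\sum a_l$. Since $\phi$ is spread, $\sigma_{Y,K}$ has positive rate for large $K$.

It remains to bound $u$. Sample $u$ rows of $T$ copies of $x$, in order. Call a sample \emph{fresh} if it does not differ by an element of $2Y$ from a combination of earlier samples with coefficients $0,\pm1$. The expected number of other samples is $o(T)$. Sum one fresh sample from each row. Two different choices give sums whose difference is outside $2Y$, so at most $|U|\le2k$ of the sums lie in $U+Y$. Taking expectations gives
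\[
 T^u\Pr(X\in U+Y)\le2k+o(T^u).
\]
The probability has positive limit. Hence $u\le1/\theta$.
\end{proof}

Fix these $q$, $x$ and $X$, and let $\Theta>0$ be the supremum of the rates of decodings of $X$. For $0\le i\le T$, put $Z_i=k^{3i}Z$, which is small, and
\[
 R_i(s,t)=\{(s',t')\in S^2:s'+t'-s-t\in Z_i\}.
\]
The mean of $\log|R_i(s,t)|$ over $S^2$ is nondecreasing in $i$ and at most $2\log2k$. Choose $i\le T-2$ for which it increases by $O(T^{-1}\log k)$ between $i$ and $i+2$. All but $o(|S|^2)$ pairs are then \emph{stable}, in the sense that
\[
 |R_{i+2}(s,t)|\le(1+T^{-1/2})|R_i(s,t)|.
\]

For $x_1,\ldots,x_{2q}\in G$, write $x_I=\sum_{l\in I}x_l$. A \emph{splitting} is an ordered partition $(I,J)$ of the indices into two $q$-sets. Given a decoding $\sigma$, put $s=\sigma(x_1+\cdots+x_q)$ and $t=\sigma(x_{q+1}+\cdots+x_{2q})$. Call the tuple \emph{closed} if one of $s,t$ is undefined, or if $R_i(s,t)=R_{i+1}(s,t)$ and every member of this set equals $(\sigma(x_I),\sigma(x_J))$ for a splitting.

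\begin{lemma}\label{lem:closed}
For each fixed $\varepsilon>0$ there is a decoding of rate at least $\Theta/2$ for which $2q$ independent copies of $x$ are closed with limiting probability at least $1-\varepsilon$.
\end{lemma}
\begin{proof}
Put $b=\binom{2q}{q}$ and choose a constant $0<\eta<\Theta/2$ with $b(b+1)\eta\le\varepsilon$. Take $\sigma$ of rate greater than $\Theta-\eta$. Let $\Omega$ be the event that $(s,t)$ is defined and stable. The pair $(s,t)$ is spread, so it is unstable with probability $o(1)$.

On $\Omega$, use independent randomness $\omega$ to choose $(\phi,\psi)$ uniformly from $R_{i+1}(s,t)$. If $p$ is stable and $p'\in R_{i+1}(p)$, then $R_{i+1}(p')\subseteq R_{i+2}(p)$. The probability of moving from $p$ to $p'$ is therefore at most $2/|R_{i+1}(p')|$. These probabilities sum over $p$ to at most two, so $(\phi,\psi)$ is spread.

By Lemma~\ref{lem:dichotomy}, choose a small $Y$ such that all $\phi-x_I$, with $|I|=q$, are diffuse on the event $\Omega'\subseteq\Omega$ that none lies in $Y$. Suppose that $\Omega'$ is substantial. Lemma~\ref{lem:many} gives a substantial subevent on which
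\[
 \phi-\sum_l a_l(x_l)\quad\text{and}\quad\psi-\sum_l\bigl(x_l-a_l(x_l)\bigr)
\]
are confined. Shrink it so that each of the $4q$ summands is either confined or diffuse. For each $l$, at least one of $a_l(x_l)$ and $x_l-a_l(x_l)$ is diffuse. By the maximality of $q$, each displayed sum has at most $q$ diffuse summands. Thus exactly one is diffuse for each $l$, and $\phi-x_I$ is confined for some $q$-set $I$. This contradicts the choice of $Y$. Hence $\Pr(\Omega')\to0$.

Enlarge $Y$ so that it contains all $g-\sigma(g)$, and so that on $\Omega\setminus\Omega'$ some splitting has $\phi-x_I,\psi-x_J\in Y$. Put $\sigma'=\sigma_{Y,K}$. Spreadness shows that, outside probability $O(1/K)+o(1)$ in $\Omega$, both $\phi$ and $\psi$ are good and $(\phi,\psi)=(\sigma'(x_I),\sigma'(x_J))$ for a splitting. The implied constant does not depend on $K$.

Also $\sigma'(g)=\sigma(g)$ whenever $\sigma(g)$ is good, and $\sigma'$ has rate at most $\Theta$. The limiting probability that $\sigma'(X)$ is defined but does not coincide with $\sigma(X)$ is therefore at most $\eta+O(1/K)$. Sum over the $b$ sets $I$ and let $K\to\infty$. We find that $(\phi,\psi)$ is not of the form $(\sigma(x_I),\sigma(x_J))$ with limiting probability at most $b\eta$.

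At most $b$ pairs have that form. If $R_{i+1}(s,t)$ has any other member, one is chosen with conditional probability at least $1/(b+1)$. Such members therefore exist with limiting probability at most $\varepsilon$. When they do not, $|R_{i+1}(s,t)|\le b$, and stability gives $R_i(s,t)=R_{i+1}(s,t)$.
\end{proof}

The blocks only approximate cosets of a subgroup. Integrality nevertheless gives an exact cancellation equation. Write $\langle\ ,\ \rangle$ for the Hermitian product on $\C^m$.

\begin{lemma}\label{lem:exact}
If $R_i(s,t)=R_{i+1}(s,t)$ and $s+t\notin Z_{i+1}$, then $\sum_{(s',t')\in R_i(s,t)}\langle v_{s'},v_{-t'}\rangle=0$.
\end{lemma}
\begin{proof}
Let $\|g\|$ be the least $j\ge0$ with $g\in jZ$, or infinity if there is none. Define $w(g)$ to be $1$ for $\|g-s-t\|\le k^{3i}$, to be $0$ for $\|g-s-t\|\ge k^{3i+3}$, and linearly in between. Since $w(0)=0$, equation~\eqref{eq:paf} gives
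\[
 \sum_{a,b\in U}(f_a\cdot f_{-b})\,\chi(a+b)\,w(a+b)=0.
\]
Inside $w$, replace $a,b$ by the representatives of their blocks. The sum changes by at most $2k^2/(k^3-1)<1$. Inactive blocks now contribute zero, so the new sum is the one in the statement. The same estimate holds with $\chi$ replaced by any Galois conjugate, which has the same active blocks. An algebraic integer whose conjugates all have absolute value less than one is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Ramsey's theorem, fix $N$ such that every colouring of the $q$-subsets of $\{1,\ldots,N\}$ with $3^{2m}$ colours has a monochromatic $2q$-set. Apply Lemma~\ref{lem:closed} with $(2qN)^{2q}\varepsilon<(\Theta/2)^{N^q}$. Sample independent copies $x_{lj}$ of $x$, for $1\le l\le q$ and $1\le j\le N$.

By repeated use of Jensen's inequality, $\sigma$ is defined at all sums $x_{1j_1}+\cdots+x_{qj_q}$ with limiting probability at least $(\Theta/2)^{N^q}$. By the union bound we may also require every ordered tuple of $2q$ different samples, with any signs, to be closed. In such a tuple the total sum and the differences $x_I-x_{I'}$, $I\ne I'$, are diffuse. We may thus further require that different splittings give different pairs $(s,t)$, all with $s+t\notin Z_{i+1}$. Fix an outcome with these properties.

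For each signed tuple, the pairs $(\sigma(x_I),\sigma(x_J))$ that are defined form a union of sets $R_i(p)=R_{i+1}(p)$. Two such sets are equal or disjoint, since $3Z_i\subseteq Z_{i+1}$. Put $v(g)=v_{\sigma(g)}$, or zero if $\sigma(g)$ is undefined. Lemma~\ref{lem:exact} gives
\begin{equation}\label{eq:split}
 \sum_{(I,J)}\langle v(x_I),v(-x_J)\rangle=0.
\end{equation}

Introduce variables $z_{lj}$ on the unit circle. For a $q$-set $I\subseteq\{1,\ldots,N\}$, define
\[
 V_I=\sum_{l:I\to\{1,\ldots,q\}}\ \sum_{e:I\to\{\pm1\}}
 v\Bigl(\sum_{j\in I}e(j)x_{l(j),j}\Bigr)\prod_{j\in I}z_{l(j),j}^{e(j)}.
\]
This Laurent polynomial is nonzero. Indeed, when $l$ is a bijection, the sum with all signs positive decodes to an active block, so it or its negative has a nonzero $v$-value. Choose the $z_{lj}$ so that every $V_I\ne0$. Expanding and using~\eqref{eq:split} gives, for every $2q$-set $Q$,
\[
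 \sum_{I\subset Q,\ |I|=q}\langle V_I,V_{Q\setminus I}\rangle=0.
\]
Colour $I$ by the signs, in $\{+,0,-\}$, of the $2m$ real coordinates of $V_I$. For a monochromatic $Q$ every term of the last sum has positive real part. This contradiction proves the theorem.
\end{proof}

\section{Boxes containing the supports in cyclic groups}
Theorem~\ref{thm:local} controls only the blocks detected by one character. In a cyclic group, one character detects a sufficiently large proportion of all blocks.

\begin{lemma}\label{lem:character}
For each $\eta>0$ there is $c_\eta>0$ with the following property. Every finite cyclic group $G$ has a random character $\chi$ such that $\Pr(\chi(P)\ne0)\ge c_\eta w^{-2\eta}$ for each nonzero $P\in\Z[G]$ with at most $w$ terms.
\end{lemma}
\begin{proof}
Independently on each Sylow subgroup $C_{p^a}$, choose a character whose kernel has order $p^i$ with probability at least $(1-p^{-\eta})p^{-i\eta}$, for $0\le i\le a$. Put $\gamma_p=\min\{1,2^\eta(1-p^{-\eta})\}$. This equals one for large $p$, so $c_\eta=\prod_p\gamma_p>0$.

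Let $F$ be generated over $\mathbb Q$ by a root of unity of order prime to $p$, and let $Q\in F[C_{p^a}]$ have $j\ge1$ terms. Characters of $C_{p^a}$ with the same kernel are conjugate over $F$. Let $p^i$ be the least kernel order at which $Q$ does not vanish. Then $Q$ is invariant under $C_{p^i}$, so $p^i\le j$. If $j\ge2$, its value is nonzero with probability at least $(1-p^{-\eta})j^{-\eta}\ge\gamma_pj^{-2\eta}$. If $j=1$, its value is always nonzero.

Write $G=C_{p^a}\times G'$, and suppose $P$ has $j$ nonzero coefficients in $\Z[G']$. One of them has at most $w/j$ terms. Apply induction on the number of primes to that coefficient, and then the preceding estimate. The probability is at least $(w/j)^{-2\eta}j^{-2\eta}\prod_{p\mid\,|G|}\gamma_p$.
\end{proof}

Let $\tau_m(k)$ be the least $t\ge1$ such that, for every $m$-tuple of norm $k$ on a finite cyclic group, $U$ lies in a box of level $t$. Clearly $\tau_m(k)\le k$.

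\begin{theorem}\label{thm:box}
For every fixed $m$, we have $\tau_m(k)=k^{o(1)}$.
\end{theorem}
\begin{proof}
Fix $\theta>0$ and let $k$ be large. Apply Lemma~\ref{lem:partition} with all blocks active, $h=\lceil k^{3\theta}\rceil$ and $\delta=k^{-\theta}$. The partition has level at most $k^{5\theta}$; let $b$ be its number of blocks. Lemma~\ref{lem:character}, with $\eta=\theta/4$, supplies a character $\chi$ for which at least $c_\eta k^{-\theta/2}b$ blocks are $\chi$-active.

Apply Theorem~\ref{thm:local} to $\chi$, obtaining a second partition with box $Y$. All but $2k^{-\theta}b$ blocks of the first partition are $Y$-isolated, and hence are unions of blocks of the second. Each such block that is $\chi$-active contains a $\chi$-active block of the second partition. Therefore
\[
 (c_\eta k^{-\theta/2}-2k^{-\theta})\,b\le C,
\]
and $b\le k^\theta$. Adding the $b$ representatives to the generators of the first box gives a box of level at most $2k^{5\theta}$ containing $U$.
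\end{proof}

\section{Lifting to families and proof of the existence theorem}\label{sec:lift}
We now apply the determinant method with the generators of the box as unknowns. For a pair over a finite abelian group $G$, give each unordered pair of nonzero entries in one component the product of their signs. By~\eqref{eq:pair}, the positive ones can be matched with the negative ones so that their differences agree after orientation. A difference of order two is counted twice for both signs, so it is no exception; compare \citet[Lemma 4.2]{GSa}.

Suppose that each nonzero entry has a label in $\Z^t$, and that a homomorphism $\rho:\Z^t\to G$ sends labels to positions. Each match gives a row $c_1-c_2-c_3+c_4\in\ker\rho$ formed from four labels. Let $M$ be the matrix of these rows.

\begin{lemma}\label{lem:lift}
The pair is the image of a pair in $\Z[H\times\Z^r]$ under a homomorphism that is the inclusion on a subgroup $H\le G$ and is injective on each support. Here $r=t-\operatorname{rank}M$, and $|H|$ divides every minor of $M$ of order $\operatorname{rank}M$. The free coordinates may be taken to be the scalar products of the labels with any basis of the integer kernel of $M$.
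\end{lemma}
\begin{proof}
Let $\Gamma$ be the quotient of $\Z^t$ by the rows of $M$. The labels within a component are distinct in $\Gamma$, since $\rho$ factors through $\Gamma$. Matched differences still cancel, so we have a pair in $\Z[\Gamma]$. By the Smith normal form, the order of the torsion subgroup $\Gamma_0$ is the gcd of the stated minors. A basis of the integer kernel defines a surjection $\Gamma\to\Z^r$ with kernel $\Gamma_0$, and this surjection splits. Replace $\Gamma_0$ by its image $H$ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
Put $t=\tau_2(k)$, and label each entry by its coefficient vector in a box of level $t$. The entries of $M$ have absolute value at most $2^{t+2}$, so its minors are bounded by $\Delta=(t2^{t+2})^t$. Lemma~\ref{lem:lift} gives a family of order $d\le\Delta$ with $r\le t$. By Cramer's rule the integer kernel contains $r$ independent vectors with entries bounded by $\Delta$. It therefore has a basis with entries bounded by $t\Delta$. The free coordinates are then bounded by $K=t^22^t\Delta$. Put $L(k)=k^2K$. Theorem~\ref{thm:box} gives $\log L(k)=O(t^2+\log k)=k^{o(1)}$.
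\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
A pair of length $n$ is a family of order $n$, which proves the second part. Let $d\in D_k$. A family of order $d$ has a specialisation at length $d\ell$ for every large prime $\ell$. Take $\ell>L(k)$ and apply Theorem~\ref{thm:generation}. The resulting family has order at most $L(k)$ and dividing $d\ell$. Its order therefore divides $d$, and equals $d$ by minimality. This proves the first part.

The free coordinates of this family are bounded by $K$. If $d\mid n$, embed $C_d$ in $C_n$ and send the generators of $\Z^r$ to independent uniform elements. Two positions of one component with equal free coordinates remain distinct. Two with different free coordinates collide with probability at most $2K/n$. There are fewer than $k^2/2$ pairs of positions, so a specialisation exists when $n>k^2K=L(k)$.
\end{proof}

\section{Consequences and limits of the bounds}
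The existence theorem gives restrictions on lengths, and the box theorem gives restrictions on nonperiodic pairs.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Multiples of admissible lengths are admissible, which gives the first assertion. Suppose $d\in D_k$ is not admissible. For every large prime $\ell$, the length $d\ell$ is admissible, and all its admissible divisors are multiples of $\ell$. There are thus infinitely many minimal admissible lengths.

With a new free variable $z$, the map $(A,B)\mapsto(A+zB,A-zB)$ doubles the weight of a family and preserves its order $d$. Once the weight exceeds $2d$, no divisor of $d$ is admissible. Starting from the weight-nine pair of length five, this happens at weight $18$.

A family of order one gives a nonperiodic ternary complementary pair. Its weight has no prime factor congruent to $3$ modulo $4$ \citep[Corollary 4]{CK}; see also \citet{EKS}. In the second part we therefore have $1\notin D_k$, and Theorem~\ref{thm:spectrum} applies.

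Finally, suppose the supports contain $u$ linearly independent vectors. For any $j$, choose a specialisation that keeps distinct their $(j+1)^u$ combinations with coefficients $0,\ldots,j$. With $t=\tau_2(k)$ we get $(j+1)^u\le(2^{t+1}uj+1)^t$. Letting $j\to\infty$ gives $u\le t$.
\end{proof}

The bound in Theorem~\ref{thm:box} cannot be replaced by a power of $\log k$. Let $P_p$ be the sum of the elements of $C_p$, where $p$ runs over the first $j$ primes. With a free variable $z_I$ for each set $I$ of these primes, the element $\sum_Iz_I\prod_{p\in I}P_p\prod_{p\notin I}(p-P_p)$ has norm $k=\prod p^2$. The last counting argument gives $\tau_1(k)\ge2^j\ge k^{c/\log\log k}$ for a constant $c>0$. This example is not ternary. For ternary pairs we have the following lower bound.

\begin{proposition}\label{prop:lower}
There is $c>0$ such that, for every large $k=4^a$, some pair of weight $k$ is not a specialisation of any family of order less than $k^{c\log k/\log\log k}$.
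\end{proposition}
\begin{proof}
For $1\le e<a$, let $W_e$ be a circulant weighing matrix of weight $4^e$ and order $n_e=4^e+2^e+1$ \citep{SW}, and put $W_0=1$. Let $n'$ be the least common multiple of the $n_e$. Work in the cyclic group $C_{2^a}\times C_{n'}\times\langle z\rangle$, where $z$ has large prime order. Let $P_i$ be the sum of the subgroup of order $2^i$, and let $h_i$ generate that subgroup. Put
\[
 A=P_a+\sum_{i=1}^az^i(1-h_i)P_{i-1}W_{a-i},\qquad B=0.
\]
This is a sum of orthogonal elements of the kind studied by \citet{LS2011}. It is ternary. At each character exactly one summand is nonzero, and has absolute value $2^a$. Hence $AA^*=k$.

Suppose the pair is a specialisation of a family of order $d$. Evaluating $C_d$ at a character gives a Laurent polynomial of constant modulus on the torus, which is a monomial. Thus $\chi(A)=\gamma\chi(g)$, where $\gamma$ and $g$ depend only on the restriction of $\chi$ to $C_d$. Let $\chi$ be trivial on $z$ and on $C_d\cap C_{n'}$, and fix its restriction to $C_{2^a}$ with kernel of order $2^{a-e-1}$. Varying $\chi$ shows that the image of $W_e$ modulo $C_d\cap C_{n'}$ is a monomial. Its coefficient is $\pm2^e$, so $\gcd(d,n_e)\ge2^e$.

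For distinct primes $e,e'>7$, we have $\gcd(n_e,n_{e'})\mid2^3-1$ and $49\nmid n_e$. Hence $d\ge\prod(2^e/7)$ over the primes $7<e<a$. Chebyshev's estimate gives $\log d\ge c'a^2/\log a$ for a constant $c'>0$.
\end{proof}

\section{Weight nine over finite abelian groups}
At weight nine, Lemma~\ref{lem:lift} gives a subgroup small enough to be examined directly. We use two facts established in \citet[Lemma A.1 and proof of Theorem A.2]{GSa}. Let $\zeta$ have order $3^a$, with $a\ge0$. First, if Laurent polynomials over $\Z[\zeta]$ satisfy $\alpha\alpha^*+\beta\beta^*=9$, where $*$ also conjugates coefficients, then all their coefficients are divisible by three. Second, a ternary combination of distinct powers of $\zeta$ that is divisible by three is zero.

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
The cyclic examples are given by~\eqref{eq:nine}. With generators $x,y$, take
\begin{align*}
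 C_3\times C_3:&\quad A=1-x-x^2-y-y^2,&B&=x+x^2-y-y^2,\\
 C_4\times C_4:&\quad A=x^2+y^2+x^2y^2+x-x^3,&B&=1-y^2+y-x^2y^3.
\end{align*}
In the first case $(|\chi(A)|^2,|\chi(B)|^2)$ is $(0,9)$ if exactly one of $\chi(x),\chi(y)$ equals one, and $(9,0)$ otherwise. In the second it is $(9,0)$ if $\chi(x^2)=\chi(y^2)=1$, is $(5,4)$ if $\chi(x^2)=-1$, and is $(1,8)$ otherwise. Both are therefore pairs of weight nine.

Conversely, suppose $G$ has a pair but none of the listed subgroups. Translate each nonzero component so that it has an entry at the identity. Label these entries by zero and the others by distinct unit vectors. Lemma~\ref{lem:lift} gives a pair over $H\times\Z^r$ with $H\le G$. A minor of order $j$ has absolute value at most $2^j$ \citep[Lemma 4.1]{GSa}, so $|H|\le256$. If both components are nonzero, then $|H|\le64$. This is immediate for rank at most six. For rank seven, \citet[Section 5]{GSa} find a nonzero minor of order seven and absolute value at most $64$, using only the rank and the signs of the entries.

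If $H$ is cyclic, then $|H|\ell$ is admissible for all large primes $\ell$. A member of $D_{54}$ divides $|H|$, a contradiction. Thus $H$ is not cyclic.

Suppose a prime $p\ge5$ divides $|H|$. Then $p\ge31$ and $p\ne41$. Consequently $H=C_p\times H'$ with $|H'|\in\{4,8\}$ and $p\le64$. Since $|H|>64$, one component is zero. Map $\Z^r$ to $C_\ell$ for a large prime $\ell$, keeping positions distinct. We obtain a ternary $A$ with $AA^*=9$ in an abelian group of order prime to three. By McFarland's multiplier theorem \citep[see][Section 3]{Tan}, a translate of $A$ is fixed by $g\mapsto g^3$. The orbits in its support have size at most nine. The odd primes dividing $3^j-1$ for some $1\le j\le9$ are $5,7,11,13,41,757,1093$. Hence the support lies in $H'$, which has fewer than nine elements. This is impossible.

It follows that $|H|$ has no prime factor other than two and three. Since $C_8$, $C_{12}$, $C_3\times C_3$ and $C_4\times C_4$ are excluded, either $H=C_{3^a}\times C_2^b$ with $a\ge1$, or $H\le C_4\times C_2^b$.

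In the first case evaluate $C_{3^a}$ at $\zeta$. The first fact applies at every character of $C_2^b$. By Fourier inversion on that group, every coefficient in $\Z[\zeta]$ is divisible by three. The second fact makes all coefficients zero, contrary to~\eqref{eq:pair}. In the second case pass to the quotient of $H$ by its subgroup of squares, which has order at most two. The same inversion makes all coefficients divisible by three. Their absolute values are at most two, so they again vanish.
\end{proof}

\section{Conclusion}
At every weight, existence of a periodic complementary ternary pair at large lengths is decided by finitely many divisibility tests, and a finite catalogue of families supplies all pairs. The divisors, the threshold and the orders of the families are at most $\exp(k^{o(1)})$. The stronger statements with no threshold, or with families of polynomial order, are false. The proofs of Theorems~\ref{thm:spectrum} and~\ref{thm:generation} apply unchanged to any fixed number of ternary sequences.

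Our argument gives no explicit rate for the term $o(1)$, and we have not listed $D_k$ for any new weight. Proposition~\ref{prop:lower} concerns the generation of all pairs. It leaves open whether the members of $D_k$, which only decide existence, are bounded by a polynomial in $k$.

\end{document}
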